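\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Four normal subsets of an alternating group]{An elementary proof that four large normal subsets cover the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\Alt(n)$ and $\varepsilon>0$. Garonzi and Mar\'oti showed that, for large $n$, four normal subsets of $G$ have product $G$ if the sizes of any two of them multiply to at least $|G|^{1+\varepsilon}$. We give a short, self-contained proof which uses no characters. It also shows that it is enough for these products of sizes to exceed $16^n|G|$.
\end{abstract}

\maketitle

\section{Introduction}

A normal subset of a group $G$ is a union of conjugacy classes. The product $AB=\{ab : a\in A,\ b\in B\}$ of two normal subsets is again normal, and it does not depend on the order of the factors. We are concerned with conditions on size which force a product of normal subsets of $G=\Alt(n)$ to be the whole group.

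Brenner \cite{Brenner} found that $C^4=G$ for almost all classes $C$. Mar\'oti and Pyber \cite[Theorem 1.3]{MP} showed that any eight normal subsets of size at least $|G|^{\gamma}$ have product $G$, for a suitable constant $\gamma<1$. Garonzi and Mar\'oti \cite[Theorem 1.1]{GM} then treated four normal subsets, with any $\gamma>1/2$ and $n$ large. More recently, for some $\gamma<1$ and $n$ large, Dona \cite{Dona} settled the case of three classes, and Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS} proved that the square of a class of size at least $|G|^{\gamma}$ contains $G\setminus\{1\}$.

The purpose of this note is to give a direct proof of the theorem of Garonzi and Mar\'oti, which is the second assertion below.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $A,B,C,D$ be normal subsets of $G=\Alt(n)$. If each of the six numbers
\[
|A||B|,\quad |A||C|,\quad |A||D|,\quad |B||C|,\quad |B||D|,\quad |C||D|
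\]
exceeds $16^n|G|$, then $ABCD=G$. In particular, for every $\varepsilon>0$ there is an $N$ such that $ABCD=G$ whenever $n>N$ and the six numbers are at least $|G|^{1+\varepsilon}$.
\end{theorem}

The overall plan, which is to find long cycles in both $AB$ and $CD$, is that of \cite{GM}. There it is carried out with results of Dvir \cite{Dvir} and Rodgers \cite{Rodgers}. The main obstacle is presented by the exceptional classes, those which are not classes of $\Sym(n)$. They are handled in \cite{GM} by means of the character values of $\Alt(n)$ and the character bounds of Larsen and Shalev \cite{LS}. Larsen and Tiep \cite{LT} study products of such classes further. A second route to the theorem is to combine \cite[Proposition 3.2]{Dona} with a theorem of Bertram \cite{Bertram}. That proposition also rests on Dvir's theorem, and for two exceptional classes it needs either character estimates or the main construction of \cite{Dona}.

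None of these results is used here: we quote only the textbook description of the conjugacy classes of $\Alt(n)$. The character theory is replaced by a construction on seven points, based on the congruences
\[
1\equiv 4+4\equiv 2+6\equiv 6+2\equiv 3+5 \pmod 7,
\]
in which squares and nonsquares modulo $7$ occur in all four possible patterns.

Section \ref{count} passes from the sizes of subsets to numbers of cycles by a single counting identity. Section \ref{background} fixes notation and records two rules for multiplying by a cycle. In Section \ref{long} we factor a long cycle into two permutations of given types, and in Section \ref{proofmain} we deduce Theorem \ref{main}.

\section{The number of cycles of a large set}\label{count}

From now on $G=\Alt(n)$ with $n\geq2$. Let $c(g)$ be the number of cycles of $g\in\Sym(n)$, fixed points included. For a nonempty set $A\subseteq G$ put $c(A)=\min_{g\in A}c(g)$. The following lemma does the work of both \cite[Lemma 2.3]{GM} and \cite[Lemma 4.2]{MP}.

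\begin{lemma}\label{size}
If $A,B\subseteq G$ and $|A||B|>16^n|G|$, then $n\geq17$ and $c(A)+c(B)<n$.
\end{lemma}

\begin{proof}
A permutation of $j+1$ points arises in exactly one way from a permutation of the first $j$ points, by adding a fixed point or by inserting the new point after one of the $j$ old ones. This gives the familiar identity $\sum_{g\in\Sym(n)}x^{c(g)}=x(x+1)\cdots(x+n-1)$. Taking $x=n$ we get
\[
|A|\,n^{c(A)}\leq n(n+1)\cdots(2n-1)=\binom{2n}{n}|G|\leq4^n|G|,
\]
and the same holds for $B$. Hence $n^{c(A)+c(B)}\leq 16^n|G|^2/(|A||B|)<|G|<n^n$. Also $16^n<|A||B|/|G|\leq|G|<n^n$, so $n\geq17$.
\end{proof}

\section{Background on permutations}\label{background}

Permutations are composed from right to left, and a permutation of a set is extended to any larger set by fixing the additional points. We use two rules.

\begin{enumerate}
\item[(R1)] Let $u$ be a permutation of a set $\Omega$, let $x\in\Omega$, and let $\gamma=(x\ y_1\ \dots\ y_k)$ with all $y_i\notin\Omega$. Then $u\gamma$ and $\gamma u$ are obtained from $u$ by inserting the string $y_1,\dots,y_k$ into the cycle through $x$, just after $x$ and just before $x$ respectively. The other cycles of $u$ are unchanged.
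\item[(R2)] If the points $x,y,z$ occur in this order on a cycle $u$, then $u\cdot(x\ y\ z)$ is a cycle on the same points as $u$. Indeed, for possibly empty strings $P,Q,R$,
\[
(x\ P\ y\ Q\ z\ R)\,(x\ y\ z)=(x\ Q\ z\ P\ y\ R).
\]
\end{enumerate}

As in \cite{GM}, a conjugacy class of $G$ is called exceptional if it is not a class of $\Sym(n)$. This happens exactly when its cycle lengths, fixed points included, are odd and distinct. In that case there are two classes of $G$ of this cycle type, and conjugation by any odd permutation interchanges them \cite[Section 1.2]{JK}.

Let $l$ be the odd one of the numbers $n-1$ and $n$, and let $O_l\subseteq G$ be the set of all $l$-cycles. Note that $c(g)\equiv n\pmod2$ for every $g\in G$.

\section{Factorizations of a long cycle}\label{long}

It is convenient to regard a cycle type as a sequence $\lambda=(\lambda_1,\dots,\lambda_r)$ of positive integers, its parts, in any order. The cycles of a permutation of type $\lambda$ are then numbered so that the $i$-th one has length $\lambda_i$.

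The first assertion of the next lemma is classical; see \cite{Boccara,Dvir,EKS}. The merging of three cycles at the end of the proof is the gluing operation on one-face maps used by Chapuy \cite[Lemma 1]{Chapuy}. The second assertion provides a point at which both factors can later be enlarged.

\begin{lemma}\label{rooted}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ and $\mu=(\mu_1,\dots,\mu_s)$ be cycle types on $m$ points such that $m+1-r-s$ is even and nonnegative. Then there are $a,b\in\Sym(m)$ of types $\lambda,\mu$ such that $ab$ is an $m$-cycle. If $(\lambda_1,\mu_1)\neq(1,1)$, they can be chosen so that the first cycle of $a$ and the first cycle of $b$ have a common point.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. If $m>1$, then $r+s<2m$, so some part exceeds $1$, and after reordering we may assume $(\lambda_1,\mu_1)\neq(1,1)$. The roles of $\lambda$ and $\mu$ can be exchanged, because $ba$ is conjugate to $ab$.

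\emph{Case 1: some part equals $1$.} By symmetry we may assume that $\lambda$ has a part $1$ and that $\mu_1\geq2$. Delete a part $1$ from $\lambda$, choosing the first part if $\lambda_1=1$, and lower $\mu_1$ by $1$. Induction gives permutations $a',b'$ of these new types on $m-1$ points, with $a'b'$ an $(m-1)$-cycle. It also gives a point $x$ on the first cycle of $b'$ which, if $\lambda_1>1$, lies on the first cycle of $a'$ as well. Take a new point $z$ and put $a=a'$ and $b=b'(x\ z)$. By (R1), $a$ and $b$ have types $\lambda$ and $\mu$, and $ab=a'b'(x\ z)$ is an $m$-cycle. The first cycles share $x$ if $\lambda_1>1$, and $z$ if $\lambda_1=1$.

\emph{Case 2: no part equals $1$.} Here $r+s\leq m$, so $r+s\leq m-1$ by parity. Thus some part is at least $3$, say $\mu_j$. Lower $\mu_j$ by $2$ and append two parts $1$ to $\mu$. Case 1 applies to $\lambda$ and this new type. It gives $a$ and $b'$ whose product is an $m$-cycle and whose first cycles meet, since $\lambda_1\geq2$. Let $x$ be a point of the $j$-th cycle of $b'$. Let $y,z$ be the two appended fixed points of $b'$, named so that $x,y,z$ occur in this order on $ab'$. Put $b=b'(x\ y\ z)$. Then $b$ has type $\mu$ by (R1), and $ab$ is an $m$-cycle by (R2). The first cycle of $b$ contains all points of the first cycle of $b'$, so it meets the first cycle of $a$.
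\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first consider products of two classes. The transposition $t$ in the proof below is Bertram's device \cite{Bertram} for lengthening a cycle in each of two factors without changing their product. Powers of a cycle of odd length also serve as building blocks in \cite{Dona}.

\begin{lemma}\label{two}
Let $n\geq17$. Let $A,B$ be nontrivial conjugacy classes of $G$, not both consisting of involutions, with $c(A)+c(B)\leq l+1$.
\begin{enumerate}
\item The set $AB$ contains an $l$-cycle.
\item If $A$ and $B$ are both exceptional or both non-exceptional, then $AB\supseteq O_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ be the cycle types of $A,B$, each with a largest part first. Then $\lambda_1,\mu_1\geq2$, and one of them is at least $3$. The total number of parts, $c(A)+c(B)$, is even.

\emph{Case 1: one of the classes, say $B$, is non-exceptional.} Lower $\lambda_1$ and $\mu_1$ by $n-l\leq1$. They remain positive and are not both $1$. Lemma \ref{rooted} gives permutations $a',b'$ of the new types on $l$ points, with $a'b'$ an $l$-cycle, whose first cycles share a point that we call $0$. Put
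\begin{equation}\label{t}
t=1\ \text{ if $n$ is odd},\qquad t=(0\ \infty)\ \text{ if $n$ is even},
\end{equation}
where $\infty$ is a new point. By (R1), $a=a't$ and $b=tb'$ have types $\lambda$ and $\mu$, and $ab=a'b'$ is an $l$-cycle. Conjugating $a$ and $b$ simultaneously in $\Sym(n)$, we may assume that $a\in A$. We have $b\in B$ in any case, so (1) holds. If $A$ is also non-exceptional, then $AB$ is normal in $\Sym(n)$ and so contains $O_l$.

\emph{Case 2: both classes are exceptional.} The parts of $\lambda$ are odd and distinct. Hence there are at most $\sqrt n$ of them, and $\lambda_1\geq9$ because $1+3+5+7<n$. The same is true of $\mu$. Put $m=l-6$, so that $c(A)+c(B)\leq2\sqrt n\leq n-6\leq m+1$, and lower $\lambda_1$ and $\mu_1$ by $n-m\leq7$. Lemma \ref{rooted} gives permutations $a',b'$ of the new types on $m$ points, with $a'b'$ an $m$-cycle, whose first cycles share a point $0$.

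Add six new points $1,\dots,6$, put $\gamma=(0\ 1\ 2\ 3\ 4\ 5\ 6)$, and define $t$ by (\ref{t}). For nonzero residues $i,j$ modulo $7$ let
\[
a_i=a'\gamma^i t,\qquad b_j=t\gamma^j b'.
\]
By (R1) these permutations have types $\lambda$ and $\mu$. Whenever $i+j\equiv1\pmod7$, the product $a_ib_j$ equals $w=a'\gamma b'$. The element $w$ is conjugate to $\gamma(b'a')$, so it is an $l$-cycle by (R1).

The odd permutation $\sigma=(1\ 3\ 2\ 6\ 4\ 5)$, which is multiplication by $3$ modulo $7$, commutes with $a'$, $b'$ and $t$, and satisfies $\sigma\gamma\sigma^{-1}=\gamma^3$. Conjugation by $\sigma$ therefore sends $a_i$ to $a_{3i}$ and $b_j$ to $b_{3j}$. It follows that $a_1,a_2,a_4$ lie in one of the two classes of type $\lambda$, and $a_3,a_5,a_6$ in the other. The $b_j$ are divided in the same way. The factorizations
\[
w=a_4b_4=a_2b_6=a_6b_2=a_3b_5
\]
now show that $w$ lies in all four products of a class of type $\lambda$ with a class of type $\mu$. In particular $w\in\tau^{-1}(AB)\tau$ for every $\tau\in\Sym(n)$, that is, $AB\supseteq O_l$.
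\end{proof}

Applying part (1) with one factor equal to the class that we wish to cover, much as in \cite[Section 3]{Dona}, we obtain the result for conjugacy classes.

\begin{lemma}\label{four}
Let $n\geq17$ and let $A,B,C,D$ be conjugacy classes of $G$. If the sum of any two of the numbers $c(A),c(B),c(C),c(D)$ is less than $n$, then $ABCD=G$.
\end{lemma}

\begin{proof}
The identity has $n$ cycles and an involution has at least $n/2$, so Lemma \ref{two} applies to any two of the four classes. Some two of them are both exceptional or both non-exceptional, and after reordering we may take these to be $C$ and $D$. Then $CD\supseteq O_l$, while $AB$ contains a conjugacy class $U$ of $G$ consisting of $l$-cycles. It remains to see that $UO_l=G$.

Clearly $1\in UO_l$. If $X$ is a nontrivial class of $G$, then $c(X)\leq n-2$, so
\[
c(U^{-1})+c(X)\leq(n-l+1)+(n-2)\leq l+1.
\]
By Lemma \ref{two}(1), $U^{-1}X$ meets $O_l$. Hence $X$ meets the normal set $UO_l$, and so is contained in it.
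\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each of $A,B,C,D$ choose a conjugacy class whose elements have the fewest cycles. By Lemma \ref{size}, we have $n\geq17$ and these four classes satisfy the hypothesis of Lemma \ref{four}. Therefore $ABCD=G$. The second assertion follows because $(\log|G|)/n\to\infty$, so that $|G|^{\varepsilon}>16^n$ for all large $n$.
\end{proof}

\end{document}
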